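\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Lax}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Regular solutions of the bigraded Toda hierarchy]{Classification of the regular solutions of the bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real solutions of the $(N,M)$-bigraded Toda hierarchy (BTH) whose Lax matrix has no singularity in the primary times, the fractional ones included. The result holds for all $N+M\ge3$ and for nonscalar Lax matrices of any size $3\le n\le\infty$, with no assumption on the spectrum. There are exactly two families. In the first, the tau function $\tau_1$ is the Laplace transform of a monotone positive measure on the real curve $\al^N=\be^M$. The second exists only for $M=2$. There $\tau_1$ obeys a Robin or Dirichlet condition in a fractional time, and the Lax matrix passes through an $(N,1)$-banded matrix. Regularity is decided by three entries of the Lax matrix. For finite matrices we also determine the spectrum and the effect of the higher flows, and for simple spectrum the sorting property and the moment polytope.
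\end{abstract}
\maketitle

\noindent Keywords: bigraded Toda hierarchy, regular solution, fractional flow, total positivity, moment polytope.\\
Mathematics Subject Classification: 37K10, 37K20, 35K05.

\section{Introduction}

The Toda lattice \cite{Toda} is an isospectral flow of a tridiagonal matrix, and it is a reduction of the two-dimensional Toda hierarchy \cite{UT}. Allowing $N$ diagonals above the main one and $M$ below gives the bigraded Toda hierarchy, or $(N,M)$-BTH \cite{Carlet}. Besides the \emph{integer} flows, generated by powers of the Lax matrix, it has \emph{fractional} flows, generated by an $N$-th root and an $M$-th root. Its tau functions are determinants of moment matrices \cite{AvM,Li}.

Li and He \cite{LH} wrote down the finite dimensional exponential solutions of the BTH and observed that most of them are singular. They found a regular one for $(N,M)=(1,2)$ with a $3\times3$ Lax matrix, and described its sorting property and its hexagonal moment polytope. They asked for the regular solutions in the other cases and for the polytopes of larger matrices.

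Much is known about regularity under the integer flows. Gekhtman and Shapiro \cite{GS} related completeness of real Toda flows to total positivity. Kodama and Williams \cite{KW} treated $N=1$ and every size: totally nonnegative flags give complete solutions of the full Kostant--Toda hierarchy, and their moment polytopes are Bruhat interval polytopes. Banded reductions of that hierarchy and their rational solutions are studied in \cite{KX}. Ma\~nas \cite{Manas} constructs solutions with a two-sided band from positive bidiagonal factorizations, including examples that are global in the first time. For the tridiagonal lattice, global solvability has been characterized spectrally \cite{Zhang}. The parallel problem for KP solitons is studied in \cite{KW2}, and for their Gel'fand--Dickey reductions in \cite{HKL}. To our knowledge, regularity under the fractional flows of the BTH has not been determined.

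In this paper we determine it. Theorem \ref{main} lists all regular solutions for all $N+M\ge3$, for finite and semi-infinite Lax matrices alike. The fractional flows turn out to be very restrictive. Apart from one family, the regular solutions come from positive measures carried, up to one possible exceptional pair of points, by a monotone subset of the curve $\al^N=\be^M$. The remaining family exists only for $M=2$. Its tau functions vanish on a hyperplane while its Lax matrix stays analytic, and it contains the example of \cite{LH}. The proof rests on the fact that the first two primary times obey the heat equation. This lets us combine Widder's theorem on positive solutions \cite{Widder,LZ} with a local study of the zeros of $\tau_1$ and $\tau_2$.

Section 2 recalls the hierarchy and its tau functions. Section 3 constructs the two families, and Section 4 proves that there are no others. Section 5 treats finite Lax matrices and their moment polytopes, and gives examples. Section 6 contains conclusions and open questions.

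\section{The bigraded Toda hierarchy}

Let $\Lambda$ be the shift matrix. The Lax matrix of the $(N,M)$-BTH is
\[
\Lax=\Lambda^N+u_{N-1}\Lambda^{N-1}+\dots+u_{-M}\Lambda^{-M}=(a_{i,j}),
\]
with diagonal coefficients $u_i$. Its flows are
\[
\frac{\p\Lax}{\p x_s}=[(\Lax^{s/N})_+,\Lax],\qquad
\frac{\p\Lax}{\p y_s}=-[(\Lax^{s/M})_-,\Lax],\qquad s\ge1,
\]
where the two roots are series in $\Lambda^{-1}$ and in $\Lambda$ respectively. The flows $x_{kN}$ and $y_{kM}$ coincide. We identify these two times and call the result the integer time $t_k$.

The \emph{primary times} are $x_s$ with $s\le N$ and $y_s$ with $s\le M$. In the notation of \cite{LH} they are $t_{N+1-s,0}$ and $t_{s-M,0}$. They form the space $V=\R^{N+M-1}$ with coordinates
\[
x=(x_1,\dots,x_{N-1}),\qquad y=(y_1,\dots,y_{M-1}),\qquad t=t_1=x_N=y_M .
\]
Put $\p=\p/\p x_1$ and $\pb=\p/\p y_1$. Thus $\p=\p_t$ if $N=1$, and $\pb=\p_t$ if $M=1$.

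\subsection{Tau functions and the Lax matrix}
We use the description of solutions by bi-directional Wronskians \cite{AvM,Li,LH}, and take it as our definition.

\begin{definition}\label{sol}
A \emph{solution} of the $(N,M)$-BTH is given by a real analytic function $f\not\equiv0$ on $V$ such that
\begin{equation}\label{lin}
f_{x_s}=\p^sf\quad(1\le s\le N),\qquad f_{y_s}=\pb^sf\quad(1\le s\le M).
\end{equation}
Its tau functions are
\[
\tau_m=W(f,\p f,\dots,\p^{m-1}f),\qquad\text{where } W(u_1,\dots,u_m)=\det(\pb^{\,j-1}u_i).
\]
Its \emph{size} is $n=\sup\{m:\tau_m\not\equiv0\}\le\infty$.
\end{definition}

This covers all real exponential solutions of \cite{LH}, with complex or repeated eigenvalues allowed, as well as their confluent and rational limits. A Wronskian of analytic functions vanishes identically only when they are linearly dependent. Hence $\tau_m\not\equiv0$ for all $m\le n$.

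Factor the matrix $C=(\p^{i-1}\pb^{\,j-1}f)_{1\le i,j\le n}$ as $C=S^{-1}U$, with $S$ lower unitriangular and $U$ upper triangular. The Lax matrix is
\begin{equation}\label{Lax}
\Lax=S\,(\p_tC)\,U^{-1}.
\end{equation}
It is $(N,M)$-banded, because $\p_t$ shifts the rows of $C$ by $N$ and also shifts its columns by $M$. Put
\[
\omega_{j,k}=W(f,\p f,\dots,\p^{j-2}f,\p^kf)/\tau_j .
\]
By Cramer's rule, the $(i,j)$ entries of $S^{-1}=CU^{-1}$ and of $(\p_tC)U^{-1}$ are $\omega_{j,i-1}$ and $\omega_{j,i-1+N}$. So every $a_{i,j}$ is a polynomial in the $\omega_{j,k}$. From the first row and from the traces of the leading blocks we get
\begin{equation}\label{entries}
g:=a_{1,1}=\frac{f_t}{f},\qquad a_{1,2}=\frac{f^2\,\pb g}{\tau_2},\qquad a_{1,1}+\dots+a_{m,m}=\p_t\log|\tau_m| .
\end{equation}
Note also that $\tau_2=f^2\,\p\pb\log|f|$, and that $f$ and $-f$ give the same $\Lax$.

We call the solution \emph{regular} if all entries of $\Lax$ extend to real analytic functions on $V$. We call it \emph{trivial} if $f_t=\la f$ for a constant $\la$. In that case $\Lax=\la I$ and $n\le\min(N,M)$.

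\section{Two families of regular solutions}

Let $\Gamma=\{(\al,\be)\in\R^2:\al^N=\be^M\}$ and write $\la=\al^N$. Put
\[
X(\al)=\exp\Big(\sum_{s<N}\al^sx_s+\la t\Big),\qquad E(\al,\be)=X(\al)\exp\Big(\sum_{s<M}\be^sy_s\Big).
\]
A nonzero positive measure on $\Gamma$ or on the $\al$-axis is \emph{admissible} if $e^{c|\la|}$ is integrable for every $c$. The powers of $\al$ and $\be$ occurring in $E$ are bounded by $1+|\la|$. So the integrals below are analytic on $V$ and can be differentiated under the integral sign.

\begin{definition}\label{mono}
Two points of the plane are \emph{discordant} if $(\al-\al')(\be-\be')<0$. A measure $\nu$ is \emph{increasing} if one of the following holds.
\begin{enumerate}
\item Its support contains no discordant pair.
\item Its support contains exactly one discordant pair, this pair is $(a,-b)$, $(-a,b)$ with $a,b>0$, and the masses $\nu_{\pm\pm}=\nu\{(\pm a,\pm b)\}$ satisfy
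\begin{equation}\label{corner}
\nu_{++}\,\nu_{--}\ge\nu_{+-}\,\nu_{-+}.
\end{equation}
\end{enumerate}
It is \emph{decreasing} if its image under $\be\mapsto-\be$ is increasing. It is \emph{monotone} if it is increasing or decreasing.
\end{definition}

In case (2) the two discordant points are isolated in the support, so they are atoms. On $\Gamma$ the condition of being increasing is explicit.
\begin{itemize}
\item If $N$ and $M$ are odd, every measure is increasing.
\item If $N$ is odd and $M$ is even, at most one point of the support may have $\be<0$, and it must have the smallest $\la$. The same holds with $\al$ in place of $\be$ if $N$ is even and $M$ is odd.
\item If $N$ and $M$ are even, any point of the support with $\al\be<0$ must have the smallest $\la$. If there are two such points, \eqref{corner} must hold.
\end{itemize}

When $M=2$ there is a single variable $y=y_1$. For $h\in\R\cup\{\infty\}$ put
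\[
b_h(y;\la)=\cosh\sqrt\la\,y+h\,\frac{\sinh\sqrt\la\,y}{\sqrt\la}\quad(h\in\R),\qquad
b_\infty(y;\la)=\frac{\sinh\sqrt\la\,y}{\sqrt\la}.
\]
Let $I_h=[h^2,\infty)$ for $h\in\R$, and $I_\infty=[0,\infty)$.

\begin{definition}\label{types}
A solution is of \emph{type I} if
\begin{equation}\label{I}
f=\pm\int_\Gamma E(\al,\be)\,d\nu
\end{equation}
with $\nu$ admissible and monotone. It is of \emph{type II} if $M=2$ and
\begin{equation}\label{II}
f=\pm\int_\R b_h(y-y_0;\la)\,X(\al)\,d\rho(\al).
\end{equation}
Here $y_0\in\R$, $h\in\R\cup\{\infty\}$, the measure $\rho$ is admissible and carried by $\{\la\in I_h\}$, and its image under $\al\mapsto(\al,\la)$ is monotone.
\end{definition}

For type II, the function $f^\circ=\int X\,d\rho$ is a type I solution of the $(N,1)$-BTH. We denote its tau functions and Lax matrix by $\tau_m^\circ$ and $\Lax^\circ$. In the proofs we take the plus sign in \eqref{I} and \eqref{II}.

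\begin{proposition}\label{suffI}
For a solution of type I, no $\tau_m$ with $m\le n$ has a zero. The solution is therefore regular.
\end{proposition}

\begin{proof}
Let $\Delta(\al)=\prod_{i<j}(\al_j-\al_i)$. Andr\'eief's identity gives
\begin{equation}\label{And}
\tau_m=\frac1{m!}\int\Delta(\al)\Delta(\be)\prod_{i=1}^mE(\al_i,\be_i)\,d\nu^m .
\end{equation}
Let $\nu$ be increasing. Then $\Delta(\al)\Delta(\be)\ge0$ on every tuple without a discordant pair.

Consider a tuple containing $(a,-b)$ and $(-a,b)$. It contributes only if none of its other points has $\al=\pm a$. Replace the two points by $(a,b)$ and $(-a,-b)$. This preserves $\prod E$ and changes the sign of $\Delta(\al)\Delta(\be)$, and the new tuple has no discordant pair. The two contributions add up to the second one multiplied by $1-\nu_{+-}\nu_{-+}/(\nu_{++}\nu_{--})\ge0$.

So $\tau_m$ is the integral of $\prod E>0$ against a nonnegative measure that does not depend on the times. It is either identically zero or everywhere positive. For decreasing $\nu$ the same holds for $(-1)^{m(m-1)/2}\tau_m$.
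\end{proof}

For type II, put $d_m=m(m-1)/2$ if $h\in\R$, and $d_m=m(m+1)/2$ if $h=\infty$. Expand $b_h=\sum_{l\ge0}\la^l\phi_l(y)$. The polynomial $\phi_l$ vanishes at $0$ to order $2l$ if $h\in\R$, and to order $2l+1$ if $h=\infty$. Its lowest coefficient is positive. If $u_i=\sum_lc_{i,l}\phi_l$, the Cauchy--Binet formula gives
\begin{equation}\label{order}
W(u_1,\dots,u_m)=\kappa_m\det(c_{i,l})_{1\le i\le m,\ 0\le l<m}\;y^{d_m}+O(y^{d_m+1}),
\end{equation}
where $\kappa_m>0$ is the lowest coefficient of $W(\phi_0,\dots,\phi_{m-1})$.

The next lemma is an instance of the total positivity of Sturm--Liouville kernels \cite{Karlin}. We prove it by Crum's method \cite{Crum}.

\begin{lemma}\label{crum}
Let $\la_1<\dots<\la_m$ lie in $I_h$, and let $b_k=b_h(\,\cdot\,;\la_k)$. Then $y^{-d_m}W(b_1,\dots,b_m)>0$ for all $y\ne0$.
\end{lemma}

\begin{proof}
For $m=1$ this follows from $|h|\le\sqrt{\la_1}$, or from the sign of $\sinh$. Let $m\ge2$ and argue by induction. Write $W_j=W(b_1,\dots,b_j)$, $W_0=1$, and
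\[
u=W_{m-1}/W_{m-2},\qquad v=W(b_1,\dots,b_{m-2},b_m)/W_{m-2}.
\]
By induction $uv>0$ for $y\neq0$. Crum's formula gives $u''=(\la_{m-1}+Q)u$ and $v''=(\la_m+Q)v$, where $Q=-2(\log|W_{m-2}|)''$. Jacobi's identity gives $W(u,v)=W_m/W_{m-2}$, and this tends to $0$ at $y=0$ by \eqref{order}. Hence
\[
\frac{W_m}{W_{m-2}}=(\la_m-\la_{m-1})\int_0^yuv .
\]
The right side has the sign of $y$, and $d_m-d_{m-2}$ is odd.
\end{proof}

\begin{proposition}\label{suffII}
For a solution of type II and $m\le n$, the function $(y-y_0)^{-d_m}\tau_m$ is analytic and has no zero. The solution is regular, and $\Lax=\Lax^\circ$ on the hyperplane $y=y_0$.
\end{proposition}

\begin{proof}
Take $y_0=0$. Andr\'eief's identity gives
\[
\tau_m=\frac1{m!}\int\Delta(\al)\,W\big(b_h(\cdot\,;\la_1),\dots,b_h(\cdot\,;\la_m)\big)\prod_iX(\al_i)\,d\rho^m .
\]
By Lemma \ref{crum}, the integrand divided by $y^{d_m}$ has the sign of $\Delta(\al)\Delta(\la)$. This sign is weakly constant on the support, since $\rho$ is monotone. Comparing with \eqref{And} for $f^\circ$, we see that $y^{-d_m}\tau_m$ has the sign of $\tau^\circ_m$ for $y\ne0$. In particular $f$ and $f^\circ$ have the same size.

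The Taylor series of $\p^if$ in $y$ is $\sum_l\phi_l(y)\,\p^i\p_t^lf^\circ$. By \eqref{order}, $y^{-d_m}\tau_m$ is analytic and equals $\kappa_m\tau_m^\circ\ne0$ at $y=0$. Formula \eqref{order} applies equally to the numerator of $\omega_{j,k}$. So $\omega_{j,k}$ is analytic, and its value at $y=0$ is the corresponding ratio for $f^\circ$.
\end{proof}

\section{Classification of the regular solutions}

\begin{theorem}\label{main}
Let $N+M\ge3$, and let $f$ be a nontrivial solution of the $(N,M)$-BTH of size $3\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] The entries $a_{1,1}$, $a_{1,2}$, $a_{2,2}$ are locally bounded on $V$.
\item[(ii)] The solution is regular.
\item[(iii)] The solution is of type I or of type II.
\end{enumerate}
\end{theorem}

Section 3 gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. The rest of this section proves (i)$\Rightarrow$(iii).

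We use two standard facts on real analytic functions $f\not\equiv0$ \cite{KP}. If $f$ takes both signs on a connected open set, its zero set there contains an analytic hypersurface. Near a generic point of such a hypersurface $\{\psi=0\}$, the function $f$ is a power of $\psi$ times a nonvanishing factor.

We also use Widder's theorem \cite{Widder}, \cite[Theorem 1.1]{LZ}: \emph{if $F\ge0$ solves the heat equation $F_s=\Delta F$ on $\R^d\times\R$, then $F(r,0)=\int e^{\xi\cdot r}d\sigma(\xi)$ for a positive measure $\sigma$ on $\R^d$.}

\begin{lemma}\label{rep}
Let $N+M\ge3$ and let $f$ be a nontrivial solution.
\begin{enumerate}
\item[(a)] If $f\ge0$, then $f=\int E\,d\nu$ with $\nu$ admissible on $\Gamma$.
\item[(b)] Let $M=2$. Suppose that $f=0$ on $y=0$, and that every analytic hypersurface of zeros of $f$ lies in a hyperplane $y=\mathrm{const}$. Then $f=\pm\int b_\infty X\,d\rho$, with $\rho$ admissible and carried by $\{\la\ge0\}$.
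\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N,M\ge2$. Starting from the origin, advance $x_1$ by $u$, $y_1$ by $v$, and each of $x_2,y_2$ by $s$. Let $F(u,v,s)$ be the value of $f$ at the resulting point. Then $F_s=F_{uu}+F_{vv}$. Widder's theorem gives a measure $\nu$ on $\R^2$ with
\[
\p^i\pb^{\,j}f(0)=\int\al^i\be^j\,d\nu .
\]
Since $\int(\al^N-\be^M)^2d\nu=(\p^N-\pb^M)^2f(0)=0$, it is carried by $\Gamma$. If $N=1$, use only $y_1,y_2$ and put $\al=\be^M$. The case $M=1$ is symmetric.

The moments of $\la$ are the derivatives of $f(0,0,t)$ at $t=0$. So $\int e^{\la t}d\nu$ converges near $t=0$ and equals $f(0,0,t)$ there. By Landau's theorem \cite[Ch.~II, \S5]{WidderL}, a finite endpoint of the interval of convergence would be a singular point of this function. There is none, so $\nu$ is admissible. By \eqref{lin}, $f$ and $\int E\,d\nu$ have the same Taylor series at $0$.

(b) The function $f$ is odd in $y$, because $\pb^{2l}f=\p_t^lf=0$ on $y=0$. Suppose that it vanishes on a second hyperplane $y=\ell$, and take the least $\ell>0$. We may assume $f\ge0$ for $0<y<\ell$. The coefficients $c_j=\int_0^\ell f\sin(j\pi y/\ell)\,dy$ satisfy
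\[
\p_tc_j=-(j\pi/\ell)^2c_j,\qquad |c_j|\le jc_1 .
\]
Letting $t\to-\infty$ gives $c_j=0$ for $j\ge2$. Then $f$ is trivial, which is excluded.

So we may assume $f\ge0$ for $y>0$. Let $N\ge2$. In the function $F$ of part (a), put $v=|r|$ with $r\in\R^3$, and divide by $|r|$. The result is a smooth nonnegative solution of the heat equation in the four variables $(u,r)$. For $f^\circ=\pb f|_{y=0}$, Widder's theorem gives
\[
\p^i\p_t^lf^\circ(0)=\int\al^i|\xi|^{2l}\,d\sigma(\al,\xi).
\]
As in (a), $\al^N=|\xi|^2$ almost everywhere, the distribution $\rho$ of $\al$ is admissible, and $f^\circ=\int X\,d\rho$. If $N=1$, omit $u$ and put $\al=|\xi|^2$. Finally $f$ and $\int b_\infty X\,d\rho$ have the same Taylor series in $y$.
\end{proof}

From now on $f$ satisfies the hypotheses of Theorem \ref{main} and condition (i).

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] The zero sets of $\tau_1$ and $\tau_2$ are unions of lines parallel to the $t$-axis.
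\item[(b)] $\pb g=0$ at every zero of $\tau_2$ where $f\ne0$.
\item[(c)] Neither $\p g$ nor $\pb g$ vanishes on an open set.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{entries} and continuity, on each compact set we have $|\p_t\tau_m|\le K|\tau_m|$ for $m=1,2$, and $|f^2\pb g|\le K|\tau_2|$. Gronwall's inequality gives (a), and the last bound gives (b).

Both $f$ and $gf=f_t$ solve \eqref{lin}. If $\pb g=0$ on an open set, then
\begin{equation}\label{gconst}
f\,g_{y_s}=\pb^s(gf)-g\,\pb^sf=0\qquad(1\le s\le M).
\end{equation}
In particular $g_t=0$. If $N=1$, then $g$ is constant. If $N\ge2$, write $f=e^{tg}F$ with $F_t=0$. The coefficient of $t^Ne^{tg}$ in $\p^Nf=f_t$ gives $\p g=0$, and then $g_{x_s}=0$ as in \eqref{gconst}. In both cases $f$ is trivial. The argument for $\p g$ is symmetric.
\end{proof}

\subsection{Zeros of the first tau function}

\begin{lemma}\label{tau1}
Either $f=\pm\int E\,d\nu$ with $\nu$ admissible, or $M=2$ and a translate of $f$ has the form given in Lemma \ref{rep}(b).
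\end{lemma}

\begin{proof}
If $f$ does not change sign, apply Lemma \ref{rep}(a). Otherwise $f$ vanishes on some analytic hypersurface. Let $\Sigma=\{\psi=0\}$ be any such hypersurface. By Lemma \ref{rep}(b), it is enough to show that $M=2$ and that $\Sigma$ lies in a hyperplane $y=\mathrm{const}$. We work near a generic point of $\Sigma$, where $f$ vanishes to some order $k$.

By Lemma \ref{basic}(a), $\p_t$ is tangent to $\Sigma$. If $\pb$ is tangent to $\Sigma$, then $\psi^k$ divides $\pb^sf=f_{y_s}$, so every $\p_{y_s}$ is tangent. The same holds for $\p$ and the $\p_{x_s}$. Hence at least one of $\p,\pb$ is transversal.

Suppose that $\pb$ is transversal. Then $M\ge2$, and we can normalize $\pb\psi=1$. The equation $f_{y_2}=\pb^2f$ forces $k=1$. As $f_t$ vanishes on $\Sigma$, the function $g$ is analytic across $\Sigma$. Put $q=\pb g$. The equation $(gf)_{y_2}=\pb^2(gf)$ reads
\begin{equation}\label{geq}
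g_{y_2}=\pb q+2q\,\frac{\pb f}{f}.
\end{equation}
So $q$ vanishes on $\Sigma$, to a finite order $l\ge1$ by Lemma \ref{basic}(c). Write $q=\psi^l\chi$ and apply $\pb$ to \eqref{geq}. The left side is $O(\psi^{l-1})$. The right side is $(l-1)(l+2)\psi^{l-2}\chi+O(\psi^{l-1})$. Thus $l=1$, and $\pb^2g\ne0$ on $\Sigma$.

If $M\ge3$, the equation $(gf)_{y_3}=\pb^3(gf)$ restricts on $\Sigma$ to $3\,\pb^2g\,\pb f=0$, which is impossible. Together with \eqref{geq} this proves
\begin{equation}\label{try}
\pb\text{ transversal}\ \Longrightarrow\ M=2,\ \text{ and }\ g_y=0,\ \ g_t=3g_{yy}\ne0\ \text{ on }\Sigma .
\end{equation}
In the same way,
\begin{equation}\label{trx}
\p\text{ transversal}\ \Longrightarrow\ N=2,\ \text{ and }\ g_x=0,\ \ g_t=3g_{xx}\ne0\ \text{ on }\Sigma .
\end{equation}
If only $\pb$ is transversal, we are done. We exclude the two other cases.

\emph{Only $\p$ is transversal.} Then $\Sigma$ lies in a hyperplane $x=x_0$, and $f=(x-x_0)F$ with $F$ even in $x-x_0$. Hence $\tau_2/f^2=\p\pb\log|F|$ vanishes on $\Sigma$. Since $a_{1,2}$ is locally bounded, $\pb g=0$ on $\Sigma$. The restrictions of $F$ and $gF$ to $\Sigma$ are those of $\p f$ and $\p f_t$, so they solve the $y$-equations in \eqref{lin}. As in \eqref{gconst}, $g_t=0$ on $\Sigma$. This contradicts \eqref{trx}.

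\emph{Both are transversal.} Then $N=M=2$, and $\Sigma$ is a graph $y=\varphi(x)$. Differentiating $g_x=g_y=0$ along $\Sigma$ gives $g_{xx}=\varphi'^2g_{yy}$. By \eqref{try} and \eqref{trx}, $\varphi'=\pm1$. The reflection $y\mapsto-y$ preserves \eqref{lin} and the $\omega_{j,k}$. So after a reflection and a translation, $f$ vanishes on $x+y=0$.

Since $f_{xx}=f_{yy}$, it follows that $f$ depends only on $p=x+y$ and $t$, with $f_t=f_{pp}$. Its zero set is invariant under $t$. Lemma \ref{rep}(b) for the $(1,2)$-BTH gives $f=\pm\int b_\infty(p;\la)e^{\la t}d\rho(\la)$, where $\rho$ is not a point mass. Now $\tau_2=ff_{pp}-f_p^2$, so
\[
\p_p\tau_2=f^2g_p,\qquad \p_p^2\tau_2=ff_{tt}-f_t^2 .
\]
The last expression is positive for $p>0$ by the Cauchy--Schwarz inequality. At $p=0$ we have $\tau_2<0$ and $\p_p\tau_2=0$. So $\tau_2$ has a simple zero at some $p>0$. There $a_{1,2}=\p_p\tau_2/\tau_2$ has a pole, contrary to (i).
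\end{proof}

\subsection{Sign and zeros of the second tau function}

\begin{lemma}\label{sign}
Let $f=\int E\,d\nu$ and $M\ge2$. If $\tau_2\ge0$ on the subspace spanned by the directions $x_1,y_1,y_2$, then $\nu$ is increasing. If $\tau_2\le0$ there, then $\nu$ is decreasing. For $N\ge2$ the same holds with the directions $y_1,x_1,x_2$.
\end{lemma}

\begin{proof}
Let $\tau_2\ge0$ and put $K_s(u,v)=\int e^{\al u+\be v-s\be^2}d\nu$ for $s>0$. Then $\p_u\p_v\log K_s\ge0$. So for $u<u'$ and $c<c'$,
\[
K_s(u,2sc)\,K_s(u',2sc')\ge K_s(u,2sc')\,K_s(u',2sc).
\]
Let $\chi_1,\chi_2\ge0$ be continuous functions with compact support, the support of $\chi_1$ lying to the left of that of $\chi_2$. Multiply the inequality by $(s/\pi)e^{-s(c^2+c'^2)}\chi_1(c)\chi_2(c')$, integrate over $c,c'$, and let $s\to\infty$. The Gaussians tend to point masses, and we obtain
\begin{equation}\label{TP2}
F_1(u)F_2(u')\ge F_2(u)F_1(u'),\qquad F_i(u)=\int\chi_i(\be)e^{\al u}\,d\nu .
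\end{equation}
When both functions are nonzero, $F_2/F_1$ is therefore nondecreasing. Compare growth rates as $u\to\pm\infty$. It follows that the maximum of $\al$ on the support of $\chi_2\nu$ is at least its maximum on the support of $\chi_1\nu$. The same holds for the minima.

Let $(\al,\be)$, $(\al',\be')$ be discordant points of the support, with $\be<\be'$ and $\al>\al'$. Concentrate $\chi_1$ near $\be$ and $\chi_2$ near $\be'$, and recall that on $\Gamma$ the second coordinate determines the absolute value of the first. If $|\al|>|\al'|$, then $\al>0$ and the inequality of maxima fails. If $|\al|<|\al'|$, then $\al'<0$ and the inequality of minima fails. So the two points are $(a,-b)$ and $(-a,b)$ with $a,b>0$.

Two different pairs of this form would give the discordant points $(a,-b)$ and $(a',-b')$ with $a\ne a'$. So there is at most one pair. Letting $\chi_1,\chi_2$ decrease to the indicator functions of $-b$ and $b$ in \eqref{TP2} gives \eqref{corner}.

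For $\tau_2\le0$, apply the same argument after the reflection $\be\mapsto-\be$. The last assertion follows by exchanging $\al$ and $\be$.
\end{proof}

\begin{lemma}\label{tau2}
Let $f=\int E\,d\nu$, and suppose that $\tau_2$ vanishes at a point $P\in V$. Then $M$ is even. Moreover, under the measure $E|_P\,\nu$, the conditional mean of $\be$ given $\al$ is a constant $h$. In particular $|\be|\ge|h|$ on the support of $\nu$.
\end{lemma}

\begin{proof}
Translate $P$ to the origin. By Lemma \ref{basic}, both $\tau_2$ and $\pb g=\p_t(\pb f/f)$ vanish along the $t$-axis. So $\pb f=hf$ there, for a constant $h$. Then $\tau_2=f\,\p(\pb-h)f$ on this axis. Hence for all $t$,
\[
\int(\be-h)\,e^{\la t}d\nu=0,\qquad\int\al\,(\be-h)\,e^{\la t}d\nu=0 .
\]
Let $\sigma$ be the projection of the signed measure $(\be-h)\nu$ to the $\al$-axis. By uniqueness of Laplace transforms, the images of $\sigma$ and $\al\sigma$ under $\al\mapsto\al^N$ vanish. For odd $N$ this map is injective. For even $N$ the two conditions say that the even and odd parts of $\sigma$ vanish. So $\sigma=0$, which is the statement on conditional means.

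If $M$ were odd, $\be$ would be a function of $\al$. Then $\be=h$ on the support, and $f$ would be trivial.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
By Lemma \ref{tau1} there are three cases, up to the sign of $f$.

\emph{Case 1: $f=\int E\,d\nu$ and $\tau_2$ has no zero.} Then $\tau_2$ has constant sign, and $f$ is of type I by Lemma \ref{sign}.

\emph{Case 2: $f=\int E\,d\nu$ and $\tau_2$ has a zero.} Translate the zero to the origin. Let $\rho$ be the projection of $\nu$ to the $\al$-axis, and put $\mu=\la^{1/M}$. By Lemma \ref{tau2}, $M$ is even, $\mu\ge|h|$ on the support, and
\begin{equation}\label{robinM}
f=\int X(\al)\sum_{\pm}\frac12\Big(1\pm\frac h\mu\Big)\exp\Big(\sum_{s<M}(\pm\mu)^sy_s\Big)\,d\rho .
\end{equation}
The sum is read as $1$ when $\mu=0$. For $M=2$ it equals $b_h(y;\la)$, and we are in Case 3.

Suppose that $M\ge4$. If $\mu$ took at most two values on the support, $f$ would be a sum of two products $u(x)v(y)e^{\la t}$, and $n\le2$. So it takes three values $\mu_1<\mu_2<\mu_3$, and $|h|\le\mu_1$.

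Let $P$ be a zero of $\tau_2$ with $y_3=c$ and $y_s=0$ for $3<s<M$. For $\mu>|h|$, the conditional mean of $\be$ under $E|_P\,\nu$ is
\[
\mu\tanh\big(\mu y_1+\mu^3c+\artanh(h/\mu)\big).
\]
By Lemma \ref{tau2} it equals a constant $h'$ with $|h'|\le\mu_1$. This holds almost everywhere, and by continuity at $\mu_2$ and $\mu_3$. Therefore
\begin{equation}\label{phases}
|\mu_ky_1+\mu_k^3c|\le2\artanh(\mu_1/\mu_2)\qquad(k=2,3).
\end{equation}
Eliminating $y_1$ shows that $(\mu_3^2-\mu_2^2)|c|$ is bounded independently of $P$.

So for large $c$, the function $\tau_2$ has no zero on the affine subspace through the point $y_3=c$ spanned by the directions $x_1,y_1,y_2$. By Lemma \ref{sign}, a translate of $f$ is of type I. By Proposition \ref{suffI}, $\tau_2$ then has no zero at all. This is a contradiction.

\emph{Case 3: $M=2$ and, after a translation, $f=\int b_hX\,d\rho$ with $\rho$ carried by $\{\la\in I_h\}$.} It remains to prove that $\rho$ is monotone. Let
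\[
w=W\big(b_h(\cdot\,;\la),b_h(\cdot\,;\la')\big)X(\al)X(\al').
\]
For $y>0$ it has the sign of $\la'-\la$, by Lemma \ref{crum}. We have
\[
f^2\,\pb g=\frac12\iint(\la'-\la)\,w\,d\rho\,d\rho,\qquad\tau_2=\frac12\iint(\al'-\al)\,w\,d\rho\,d\rho .
\]
The first integral is positive for $y>0$, because $f$ is nontrivial. By Lemma \ref{basic}(b), $\tau_2$ has no zero for $y>0$.

If $N$ is odd, $\rho$ is automatically increasing. Let $N$ be even. Where the integrand of $\tau_2$ is nonzero, it has the sign of $(\al'-\al)(\la'-\la)$, which is the sign of $\al+\al'$. It depends on $x_1$ through the factor $e^{(\al+\al')x_1}$. If both signs occurred on the support, $\tau_2$ would tend to $\pm\infty$ as $x_1\to\pm\infty$, and would have a zero with $y>0$. So only one sign occurs, and $f$ is of type II. This completes the proof. \qed

\section{Regular solutions with finite Lax matrix}

In this section $f$ is a regular solution as in Theorem \ref{main}, and $n<\infty$.

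\begin{proposition}\label{spec}
The matrix $\Lax$ is diagonalizable with real spectrum. Its eigenvalues are simple, except that for type I with $N$ and $M$ both even they may be double.
\end{proposition}

\begin{proof}
If the measure had infinite support, \eqref{And}, applied to $f$ or to $f^\circ$, would give $\tau_m\not\equiv0$ for all $m$. So the support is finite. The terms of $f$ with a given $\la$ form a single product $u(x)v(y)e^{\la t}$, except for type I with $N,M$ even, where two products may be needed. Write
\[
f=\sum_{k=1}^ru_k(x)v_k(y)e^{\la_kt}
\]
with $r$ minimal. The $r\times r$ moment matrix is $Ae^{tD}B$, where $D=\diag(\la_k)$ and $A,B$ are Wronskian matrices of linearly independent functions. (They are Vandermonde matrices when $N=1$ or $M=1$.) So $n=r$, and \eqref{Lax} gives
\[
\Lax=(SA)D(SA)^{-1}
\]
wherever the $\tau_m$ are nonzero. On the hyperplane $y=y_0$ of type II the spectrum is the same simple one, by continuity.
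\end{proof}

The higher times are included in $f$ by extending the sums in the exponents to all $s$.

\begin{proposition}\label{higher}
The solution is regular in all the times of the hierarchy if and only if it is of type I. A solution of type II is regular in $y_1$, all the $x_s$ and all the integer times, but not in $y_3$.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{suffI} uses only that $E$ is a positive function of $\al$ times a positive function of $\be$. So it applies with all times present. The proof of Proposition \ref{suffII} applies with any positive $X$.

Let $f$ be of type II with $y_0=0$, and put $\mu_k=\sqrt{\la_k}$. Setting $y_3=c$ replaces $\mu_ky$ by $\mu_ky+\mu_k^3c$. This gives a new solution $f_c$ on $V$ of the same size. Suppose that $f_c$ is regular.

If $h=\infty$, then $f_c$ changes sign. By Theorem \ref{main} it vanishes on a hyperplane $y=\mathrm{const}$. But its terms vanish at the values $y=-\mu_k^2c$, which are distinct for $c\ne0$.

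If $h\in\R$, then $f_c=\int E\,d\nu$, and the support contains points $(\al_k,\pm\mu_k)$, $k=2,3$, with both signs. So $\nu$ is not monotone, and $\tau_2$ has a zero by Lemma \ref{sign}. Lemma \ref{tau2} then gives \eqref{phases}, which fails for large $c$.
\end{proof}

\subsection{Sorting property and moment polytope}
Assume now that the spectrum $\la_1<\dots<\la_n$ is simple. Include the integer times through $\theta_k=\sum_{j=1}^{n-1}\la_k^jt_j$. The Cauchy--Binet formula gives
\[
\tau_m=\sum_{|J|=m}A_JB_J\exp\Big(\sum_{k\in J}\theta_k\Big),
\]
where $A_J$ and $B_J$ are the Wronskians of the $u_k$ and $v_k$ with $k\in J$.

The term indexed by $J$ is the function $\tau_m$ of the solution obtained by keeping only the eigenvalues in $J$. That solution has the same type and size $m$. By the proofs of Propositions \ref{suffI} and \ref{suffII}, all these terms are nonzero and have the same sign. On the hyperplane $y=y_0$ of type II we use $f^\circ$ in place of $f$.

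So the ratios $p_J$ of the terms to $\tau_m$ are positive. Following \cite{LH,KW}, define the moment map by
\[
\Phi=\sum_{m=1}^{n-1}\sum_{|J|=m}p_J\sum_{k\in J}\varepsilon_k\in\R^n,
\]
where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis.

\begin{theorem}\label{geom}
Fix arbitrary values of the fractional primary times.
\begin{enumerate}
\item[(a)] As $t\to+\infty$, $\Lax$ tends to an upper triangular matrix with diagonal $(\la_n,\dots,\la_1)$. As $t\to-\infty$, it tends to one with diagonal $(\la_1,\dots,\la_n)$.
\item[(b)] $\Phi$ maps the space of $(t_1,\dots,t_{n-1})$ diffeomorphically onto the relative interior of the permutohedron, the convex hull of the permutations of $(0,1,\dots,n-1)$.
\end{enumerate}
For type II, with the other times fixed, the diagonal of $\Lax$ tends to $(\la_n,\dots,\la_1)$ both as $y\to+\infty$ and as $y\to-\infty$.
\end{theorem}

\begin{proof}
(a) We use the classical argument for the $LR$ algorithm. Order $D$ decreasingly. The leading minors of $A$ and $B$ are nonzero. So $A=A_-A_+$ and $B=B_-B_+$, with $A_-,B_-$ lower unitriangular and $A_+,B_+$ upper triangular. Then
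\[
C=A_-\,A_+\big(e^{tD}B_-e^{-tD}\big)\,e^{tD}B_+ ,
\]
and the bracket tends to $I$ as $t\to+\infty$. Hence $S^{-1}\to A_-$ and $\Lax\to A_+DA_+^{-1}$. For $t\to-\infty$ reverse the order.

(b) The times $t_j$ are linear coordinates on the space of $\theta$ modulo $(1,\dots,1)$, and $\Phi=\nabla_\theta\log|\tau_1\cdots\tau_{n-1}|$. The product is an exponential sum whose coefficients have one sign. Its Newton polytope is the Minkowski sum of the hypersimplices, which is the permutohedron. The logarithmic gradient of such a sum is a diffeomorphism onto the relative interior of its Newton polytope \cite[\S4.2]{Fulton}. This is the mechanism used in \cite{KW} for $N=1$.

Finally let $f$ be of type II and $m<n$. For $k\ge2$, both exponentials $e^{\pm\mu_ky}$ occur in $v_k$. So for $J=\{n-m+1,\dots,n\}$, the function $|B_J|$ is asymptotic to a positive constant times $\exp(|y|\sum_{k\in J}\mu_k)$ in each direction. Every other $B_J$ has a smaller exponential rate. By \eqref{entries}, $a_{1,1}+\dots+a_{m,m}=\sum_Jp_J\sum_{k\in J}\la_k$, and this tends to $\la_n+\dots+\la_{n-m+1}$.
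\end{proof}

\begin{example}
For the $(1,2)$-BTH let $0<\mu_1<\dots<\mu_n$, $n\ge3$, $c_k>0$, and
\[
f=\sum_{k=1}^nc_k\cosh(\mu_ky+\delta_k)\,e^{\mu_k^2t}.
\]
By Theorem \ref{main}, this solution is regular if and only if, for some $y_0$, the number
\[
h=\mu_k\tanh(\mu_ky_0+\delta_k)
\]
does not depend on $k$. In that case $\Lax$ is tridiagonal at $y=y_0$, and it solves the ordinary Toda lattice there.

The example of \cite{LH} is $n=3$, $y_0=h=0$. The condition $\delta_k=0$ imposed there is not needed for regularity, even up to translation. For instance, $\mu_k=k$ and $\tanh\delta_k=1/(2k)$ give a regular solution with $h=1/2$.
\end{example}

\begin{example}
For the $(2,1)$-BTH let $f=\sum_{k=1}^3\cosh(kx)\,e^{k^2t}$. It has the same tau functions as the preceding example with $\mu_k=k$, $c_k=1$, $\delta_k=0$, so the diagonal of $\Lax$ is analytic. But
\[
a_{1,2}=\frac{ff_{tt}-f_t^2}{ff_{xt}-f_xf_t}
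\]
has a pole at $x=0$. So $a_{1,2}$ cannot be dropped from Theorem \ref{main}(i). Also, the equivalence of the $(N,M)$-BTH with the $(M,N)$-BTH \cite{Li} does not preserve regularity.
\end{example}

\begin{example}
For the $(1,4)$-BTH let $f=\sum_{k=1}^2\cosh(ky_1+k^3y_3)\,e^{k^2y_2+k^4t}$. Then $n=2$ and
\[
\Lax=\begin{pmatrix}g&1\\ g_t&17-g\end{pmatrix},
\]
which is regular. It is not of type I, since $\tau_2(0)=0$. So the hypothesis $n\ge3$ is needed.
\end{example}

\section{Conclusions and discussions}

For $N+M\ge3$ and $n\ge3$, the nontrivial regular solutions of the BTH are exactly the two families of Definition \ref{types}. For finite Lax matrices their spectrum is real. When it is simple, they sort the eigenvalues and their moment polytope is the full permutohedron. This answers the two questions of \cite{LH} on regular solutions and polytopes. The smaller Bruhat interval polytopes of \cite{KW} do not occur for these solutions. The second family is special to $M=2$, and for finite matrices it does not survive the next fractional flow.

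We have assumed that $\tau_1$ is analytic on the whole space of primary times, as it is for all exponential solutions. We have not treated the bi-infinite lattice, where there is no first tau function to start from. It would also be interesting to classify the solutions that are regular in only some of the primary times. For $M=4$ that class is larger. Indeed, $\sum_k\cosh(\mu_ky_1+\mu_k^3y_3)\,e^{\mu_k^2y_2+\mu_k^4t}$ is regular on the hyperplane $y_3=0$, by the proof of Proposition \ref{suffII}, but it is singular on $V$ when it has at least three distinct $\mu_k>0$.

\end{document}
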